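\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathscr D}
\newcommand{\fe}{\mathfrak e}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
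\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ind}{\mathrm{Ind}}

\begin{document}

\title{Modularity and infinite generation of rational quadratic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F27, 11F46, 11F75, 14C15}

\begin{abstract}
This article answers two questions of Gehrmann on the equivariant Chow groups of a rational quadric. The generating series of rational quadratic cocycles is shown to be modular in every signature and codimension. The Chow groups, however, need not be finite-dimensional: for the even unimodular lattice of signature $(20,4)$ they first become infinite-dimensional in codimension $12$. The proof evaluates cycles on theta series of a positive definite space, weighted by characters of the spinor norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(V,Q)$ be a non-degenerate quadratic space over $\Q$ of dimension $n\geq 3$ and real signature $(r,s)$, with $\langle v,v\rangle=2Q(v)$. Let $C_V\subset\PP(V)$ be its quadric of isotropic lines, and write $\cP_j$ for the set of positive definite subspaces of $V$ of dimension $j$. Fix an integer $1\leq k\leq\min\{r,n-2\}$. Each $W\in\cP_k$ cuts out a \emph{rational quadratic cycle}
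\[
\Delta_W=C_V\cap\PP(W^\perp)
\]
of codimension $k$. Let $\cZ^k$ be the group generated by these cycles. Let $\cC^k$ be the group of elements of $\bigoplus_Y\Q(Y)^\times$ whose divisor lies in $\cZ^k$, where $Y$ runs over \emph{all} irreducible subvarieties of $C_V$ of codimension $k-1$. The \emph{equivariant Chow group} of an arithmetic group $\Gamma\subset\Or(V)$, introduced by Gehrmann \cite{Ge} and taken here with rational coefficients, is
\[
\CH^k(\Gamma)=\mathrm{coker}\bigl(H^{ks}(\Gamma,\cC^k)\longrightarrow H^{ks}(\Gamma,\cZ^k)\bigr)\otimes\Q .
\]
Allowing only functions on the subvarieties $\Delta_U$, $U\in\cP_{k-1}$, whose divisors lie in $\cZ^k$ gives a finer group $\CH^k(\Gamma)^+$, which surjects onto $\CH^k(\Gamma)$.

Classes in these groups arise from the symmetric space $X$ of negative definite $s$-planes in $V_\R$. Let $x\in V^k$ have positive definite Gram matrix $T(x)=\frac12(\langle x_i,x_j\rangle)$ and span $W$. The planes orthogonal to $x$ form a co-oriented submanifold $X_x\subset X$ of codimension $ks$. Let $L\subset V$ be an even lattice and let $h\in(L^\sharp/L)^k$. Suppose that $\Gamma$ preserves $L$ and $h$ and lies in the identity component $\SO(V_\R)^+$. For $T>0$, the rule sending a $ks$-chain $c$ in general position to
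\[
\sum_{x\in h,\ T(x)=T}(X_x\cdot c)\,\Delta_{\mathrm{span}(x)}
\]
is a cocycle, whose class is denoted by $Z(T,h)$. These classes are the coefficients of the formal series
\[
\Theta_h=\sum_{T>0}Z(T,h)\,q^T .
\]

\begin{remark}
A series with coefficients in a $\Q$-vector space is said to be a modular form, or the non-singular part of one, if its image under every $\C$-valued linear functional has this property. Its coefficients then span a space of finite dimension.
\end{remark}

For $k=1$, the classes $Z(T,h)$ are the algebraic counterparts of the divisors of the rigid meromorphic cocycles of \cite{DV} and \cite{DGL}. The modularity of $\Theta_h$ is the analogue, in arbitrary signature, of Kudla's conjecture for orthogonal Shimura varieties, which was proved by Borcherds \cite{Bo}, Zhang \cite{Zh}, and Bruinier and Westerholt-Raum \cite{BR}. Gehrmann showed that for $k=1$ and $k=r$ the natural map $\CH^k(\Gamma)\to H^{ks}(\Gamma,\Q)$ is injective, and deduced modularity in these two cases from the theorem of Kudla and Millson \cite{KM}. He asked whether $\CH^k(\Gamma)$ is always finite-dimensional \cite[Question 2]{Ge}, and whether $\Theta_h$ is always modular \cite[Question 3]{Ge}.

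The purpose of this article is to answer both questions. The answer to the one on modularity is yes.

\begin{theorem}\label{thm:A}
For every $V$, $k$ and $h$, the series $\Theta_h$ is the non-singular part of a Siegel modular form of genus $k$ and weight $n/2$ with values in $\CH^k(\Gamma)^+$, and hence in $\CH^k(\Gamma)$. If $s$ is odd, it is a cusp form.
\end{theorem}

The answer to the one on dimensions is no.

\begin{theorem}\label{thm:B}
Let $L$ be the even unimodular lattice of signature $(20,4)$.
\begin{enumerate}
\item If $k\leq 11$, then $\CH^k(\Gamma)$ is finite-dimensional for every congruence subgroup $\Gamma$.
\item The space $\CH^{12}(\Gamma)$ is infinite-dimensional for every subgroup $\Gamma$ of finite index in $\SO(L)^+=\SO(L)\cap\SO(V_\R)^+$.
\end{enumerate}
\end{theorem}

In particular, the kernel of $\CH^{12}(\Gamma)\to H^{48}(\Gamma,\Q)$ is infinite-dimensional, so the relations behind Theorem \ref{thm:A} cannot be read off from the cohomology of $\Gamma$.

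The proof of Theorem \ref{thm:A} follows the method of \cite{Zh} and \cite{BR}. The additional point is to construct the singular coefficients, for which no equivariant cycles are given in advance.

Theorem \ref{thm:B} requires a supply of functionals on the Chow group. They come from the positive definite space $V'$ spanned by a Niemeier lattice $L'$. Fix an isometry $L\otimes\hat\Z\simeq L'\otimes\hat\Z$, which identifies the finite adelic spaces $V_f$ and $V'_f$. Let $K\subset\Spin(V_f)$ be compact open, and suppose that the image $\Gamma$ of $\Spin(V)\cap K$ in $\SO(V)$ is neat. For $W\in\cP_{12}$ with basis $x$, let $\sD_W\in\CH^{12}(\Gamma)$ be the contribution of the single orbit $\Gamma x$ to the cocycle above, and put
\[
r_W(g)=\#\bigl((V')^{12}\cap gKx\bigr),\qquad g\in\Or(V')\backslash\Or(V_f).
\]
This is a Fourier coefficient of a definite theta series, and it does not depend on the basis $x$.

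\begin{theorem}\label{thm:C}
The classes $\sD_W$ span $\CH^{12}(\Gamma)$, and $\sD_W\mapsto r_W$ extends to a linear map from $\CH^{12}(\Gamma)$ to the space of locally constant functions on $\Or(V')\backslash\Or(V_f)$.
\end{theorem}

The image of $K$ is not open in $\Or(V_f)$, because its spinor norm is trivial. The functions $r_W$ can therefore pair non-trivially with infinitely many quadratic twists of a single automorphic form. We apply this to the eigenform of Borcherds, Freitag and Weissauer \cite{BFW}. Each positive fundamental discriminant at which the twisted central $L$-value of Ramanujan's cusp form is non-zero then gives a new functional on $\CH^{12}(\Gamma)$.

Comparing special cycles with the theta series of a definite space through their inner products is an idea of Kudla \cite{Ku2}. Weighted definite theta series were used in \cite{BDGR} to describe functionals on the Picard group of a Shimura curve.

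\begin{remark}
Gehrmann also asks whether $\CH^k(\Gamma)^+$ is finite-dimensional when $V$ is anisotropic. The only case of this left open in \cite{Ge} is $k=2$ in signature $(3,1)$. Theorem \ref{thm:A} applies to this case, but we do not decide the question of dimension there.
\end{remark}

The article is arranged as follows. Section \ref{sec:cocycles} describes the cocycles by Gysin maps. Section \ref{sec:modularity} proves Theorem \ref{thm:A} and deduces a finiteness result for $n\geq 2k+2$. Section \ref{sec:presentation} finds generators and relations for the Chow group in signature $(20,4)$, and proves the first part of Theorem \ref{thm:B}. Section \ref{sec:definite} proves Theorem \ref{thm:C}, and Section \ref{sec:twists} completes the proof of Theorem \ref{thm:B}.

\section{Rational quadratic cocycles}\label{sec:cocycles}

This section expresses the classes $Z(T,h)$ as push-forwards, and records the relations among them that come from codimension one.

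All coefficient modules are tensored with $\Q$. This is harmless, as the cohomology of an arithmetic group commutes with direct limits. By transfer, restriction to a subgroup of finite index is injective on $\CH^k$ and on its refinement, and for a normal subgroup its image is the space of invariants. We therefore assume that $\Gamma\subset\SO(V_\R)^+$ is neat. The stabilizer $\Gamma_U$ of a positive definite subspace $U$ then fixes $U$ pointwise.

\subsection{Gysin maps}
Orient the tautological bundle of $s$-planes on $X$, and let $e\in H^s(\Gamma,\Q)$ be its Euler class. It vanishes if $s$ is odd. A vector of $V$ defines a section of this bundle by orthogonal projection. For $U\in\cP_j$, the sections attached to a basis of $U$ cut out transversally the symmetric space $X_U$ of $U^\perp$, and thus co-orient it. A change of basis multiplies the co-orientation by $\mathrm{sgn}(\det)^s$. When $s$ is odd, subspaces are understood to be oriented.

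The immersion $Y_U=\Gamma_U\backslash X_U\to\Gamma\backslash X$ is proper. For every $\Gamma$-module $A$ it induces a Gysin map
\[
\iota_U\colon H^i(\Gamma_U,A)\longrightarrow H^{i+js}(\Gamma,A).
\]
These maps are natural in $A$ and transitive in $U$, and they commute with connecting homomorphisms up to sign. If $M$ is a $\Gamma_U$-module, we also write $\iota_U$ for the resulting map $H^i(\Gamma_U,M)\to H^{i+js}(\Gamma,\Ind M)$, where $\Ind M=\Q[\Gamma]\otimes_{\Q[\Gamma_U]}M$.

For $W\in\cP_k$ put $\sD_W=\iota_W(\Delta_W)\in H^{ks}(\Gamma,\cZ^k)$. By the definition of the cocycle,
\[
Z(T,h)=\sum_{x\in\Gamma\backslash h,\ T(x)=T}\sD_{\mathrm{span}(x)}.
\]
If $U\subset W$ has codimension one, write $[Y_W]\in H^s(\Gamma_U,\Q)$ for the class of $Y_W$ in $Y_U$.

\begin{lemma}\label{lem:relations}
Let $U\in\cP_{k-1}$ and let $W_i\in\cP_k$ contain $U$. If $\sum n_i[Y_{W_i}]=0$ in $H^s(\Gamma_U,\Q)$, then $\sum n_i\sD_{W_i}=0$ in $\CH^k(\Gamma)^+$.
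\end{lemma}
\begin{proof}
We first argue as in the case $k=1$ of \cite{Ge}. Let $M$ be the $\Q$-vector space on the positive lines of $U^\perp$, and let $M^0\subset M$ be the subspace of degree $0$. The $W_i$ define a class in $H^s(\Gamma_U,M)$ whose image under $\iota_U$ is $\sum n_i\sD_{W_i}$. By hypothesis this class comes from $H^s(\Gamma_U,M^0)$. By neatness we may choose generators $v$ of the positive lines $\Gamma_U$-equivariantly. Then $\sum m_v[v]\mapsto\prod\langle v,\cdot\rangle^{m_v}$ is an equivariant lift of $M^0$ to functions on $\Delta_U$. Now apply $\iota_U$.
\end{proof}

\subsection{The theorem of Kudla and Millson}
For a $\Gamma$-invariant Schwartz function $\varphi$ on $V_f$ and $t>0$, define classes in $H^s(\Gamma,\C)$ by
\[
z(t,\varphi)=\sum_{v\in\Gamma\backslash V,\ Q(v)=t}\varphi(v)[Y_v],\qquad z(0,\varphi)=\varphi(0)\,e .
\]
Put $z(t,\varphi)=0$ for $t<0$. Let $\rho_L$ be the Weil representation of $\Mp_2(\Z)$ on $\C[L^\sharp/L]$, with standard basis $\fe_\mu$.

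\begin{theorem}[\cite{KM}]\label{thm:KM}
Suppose that $\Gamma$ acts trivially on $L^\sharp/L$. For every $c\in H_s(\Gamma,\C)$, the series $\sum_{\mu,t}\langle z(t,1_\mu),c\rangle\, q^t\fe_\mu$ belongs to the space $M_{n/2}(\rho_L)$ of holomorphic modular forms.
\end{theorem}

Let $Q(v)>0$. The restriction to $X_v$ of the section attached to $av+w$, with $w\perp v$, is the section attached to $w$. It has no zero if $w\neq 0$ and $Q(w)\leq0$. Pulling back Thom classes gives the usual formula
\begin{equation}\label{eq:pullback}
z(t,\varphi)|_{Y_v}=\sum_{a\in\Q}z\bigl(t-a^2Q(v),\varphi_a\bigr),\qquad \varphi_a(w)=\varphi(av+w),
\end{equation}
in which the classes on the right are formed for the space $v^\perp$.

\subsection{Orbits of frames}
A \emph{spin level} is a compact open subgroup $K=\prod K_p$ of $\Spin(V_f)$ such that the image $\Gamma$ of $\Spin(V)\cap K$ is neat. Every congruence subgroup contains such a $\Gamma$. Let $\Omega_T$ be the variety of $k$-frames with Gram matrix $T>0$.

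\begin{lemma}\label{lem:orbits}
Suppose that $s>0$, $k<r$, $n-k\geq3$ and $\Omega_T(\Q)\neq\emptyset$. The $K$-orbits in $\Omega_T(\A_f)$ are compact open, and $\Gamma\backslash\Omega_T(\Q)\to K\backslash\Omega_T(\A_f)$ is bijective.
\end{lemma}
\begin{proof}
Let $W$ be the span of a rational frame. The space $W^\perp$ is indefinite of dimension at least $3$, so the spinor norm of $\SO(W^\perp)$ is surjective over $\Q$ and over each $\Q_p$. By Witt's theorem, $\Spin(V)$ acts transitively on the rational, local and adelic points of $\Omega_T$, with stabilizer $\Spin(W^\perp)$. In particular the $K$-orbits are open. Strong approximation for $\Spin(V)$ gives surjectivity, and strong approximation for $\Spin(W^\perp)$ gives injectivity.
\end{proof}

\section{Modularity of the generating series}\label{sec:modularity}

In this section we extend $\Theta_h$ by singular coefficients and check that the result is a symmetric formal Fourier--Jacobi series. We may assume that $\Gamma$ acts trivially on $L^\sharp/L$. For $U\in\cP_j$ put $L_U=L\cap U^\perp$. As $L_U^\sharp$ is the projection of $L^\sharp$ to $U^\perp$, the group $\Gamma_U$ acts trivially on $L_U^\sharp/L_U$.

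\subsection{The singular coefficients}
\begin{definition}
Let $1\leq j\leq k$. A $\Gamma$-invariant function $\lambda\colon\cP_j\to\C$ is \emph{modular} if for every $U\in\cP_{j-1}$ there is a scalar $\partial\lambda(U)$ such that
\[
G_U(\lambda)=\partial\lambda(U)\,\fe_0+\sum_{v\in\Gamma_U\backslash L_U^\sharp,\ Q(v)>0}\lambda(\Q v\oplus U)\,q^{Q(v)}\fe_v
\]
belongs to $M_{(n-j+1)/2}(\rho_{L_U})$.
\end{definition}

The weight is positive, so $\partial\lambda(U)$ is unique, and $\partial\lambda$ is $\Gamma$-invariant. Multiply $G_U(\lambda)$ by the Jacobi theta series of the definite lattice $L\cap U$, and apply the natural map from the Weil representation of $(L\cap U)\oplus L_U$ to $\rho_L$. This shows that, for $z\in U_\C$, the series
\begin{equation}\label{eq:jacobi}
J_U(\lambda)=\sum_{v\in\Gamma_U\backslash L^\sharp}\lambda^*(v,U)\,q^{Q(v)}e^{2\pi i\langle v,z\rangle}\fe_v
\end{equation}
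is a holomorphic Jacobi form of weight $n/2$ and type $\rho_L$. Here $\lambda^*(v,U)$ is $\lambda(\Q v+U)$ if $\Q v+U\in\cP_j$, is $\partial\lambda(U)$ if $v\in U$, and is $0$ otherwise.

\begin{lemma}\label{lem:boundary}
Suppose that $s$ is even and $j\geq2$. If $\lambda\colon\cP_j\to\C$ is modular, then so is $\partial\lambda$.
\end{lemma}
\begin{proof}
Fix $U\in\cP_{j-2}$. Let $\mathcal M$ be the space of non-constant parts of those forms in $M_{(n-j+2)/2}(\rho_{L_U})$ whose constant term is a multiple of $\fe_0$. It is finite-dimensional, and the multiple in question defines a linear functional $\kappa$ on $\mathcal M$. Consider
\[
F=\sum_{(v_1,v_2)}\lambda^*(v_1,\Q v_2\oplus U)\,q_1^{Q(v_1)}q_2^{Q(v_2)}\,\fe_{v_1}\otimes\fe_{v_2},
\]
where the sum is over $\Gamma_U$-orbits of pairs of positive vectors in $L_U^\sharp$. The coefficient is symmetric in $v_1$ and $v_2$.

Fix $v_2$, and apply \eqref{eq:jacobi} at $z=0$ to the lattice $L_U$ and the line $\Q v_2$. It shows that the sum over $v_1$ is an element of $\mathcal M$ on which $\kappa$ takes the value $\partial\lambda(\Q v_2\oplus U)$. Thus $F$ lies in $\mathcal M$ as a series in $q_1$, and by symmetry also as a series in $q_2$. Hence $F\in\mathcal M\otimes\mathcal M$, and
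\[
(\kappa\otimes1)F=\sum_{v_2}\partial\lambda(\Q v_2\oplus U)\,q_2^{Q(v_2)}\fe_{v_2}
\]
belongs to $\mathcal M$. This is the assertion.
\end{proof}

\subsection{Fourier--Jacobi expansions}
We use the following result, which is the main theorem of \cite{BR} in its vector-valued form. Let $k\geq2$, let $w\in\frac12\Z$, and let $\rho$ be a representation of $\Mp_{2k}(\Z)$ with finite image. Consider a formal series $\sum_{T\geq0}c(T)q^T$ whose coefficients transform under $\GL_k(\Z)$ like those of a form of weight $w$ and type $\rho$. If its Fourier--Jacobi coefficients, indexed by matrices of size $k-1$, are Jacobi forms of weight $w$ and type $\rho$, then the series is a Siegel modular form.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take a functional on $\CH^k(\Gamma)^+$, and let $\lambda_k(W)$ be its value on $\sD_W$. By Lemma \ref{lem:relations}, for each $U\in\cP_{k-1}$ there is a class $c\in H_s(\Gamma_U,\C)$ with $\lambda_k(W)=\langle[Y_W],c\rangle$ for all $W\supset U$. Theorem \ref{thm:KM} for $U^\perp$ shows that $\lambda_k$ is modular, and that $\partial\lambda_k=0$ if $s$ is odd. This settles the case $k=1$.

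Let $k\geq 2$ and put $\lambda_{j-1}=\partial\lambda_j$. All $\lambda_j$ with $j\geq1$ are modular: for $s$ even this is Lemma \ref{lem:boundary}, and for $s$ odd they vanish when $j<k$. For $x\in V^k$, put $a(x)=\lambda_j(\mathrm{span}(x))$ if $\mathrm{span}(x)\in\cP_j$, and put $a(x)=0$ if the span is not positive definite. Consider
\[
F=\sum_{x\in\Gamma\backslash(L^\sharp)^k}a(x)\,q^{T(x)}\fe_x ,
\]
with values in the genus $k$ Weil representation $\C[(L^\sharp/L)^k]$. Its coefficients are finite sums, and the non-singular part of its $h$-component is the image of $\Theta_h$.

For $u\in\GL_k(\Z)$ we have $a(xu)=\det(u)^s a(x)$. This is the required symmetry in weight $(r+s)/2$ for the Weil representation of a lattice of signature $(r,s)$.

Now write $x=(v,y)$ with $y\in(L^\sharp)^{k-1}$. The Fourier--Jacobi coefficient of index $m$ is a sum over the finitely many $\Gamma$-orbits of those $y$ with $T(y)=m$ whose span $U$ is positive definite. If $\dim U=j-1$, then $a(v,y)=\lambda_j^*(v,U)$. So the contribution of $y$ is $J_U(\lambda_j)\otimes\fe_y$, evaluated at $z=\sum z_iy_i$, and this is a Jacobi form of index $m$. By \cite{BR}, $F$ is a Siegel modular form. If $s$ is odd, all its singular coefficients vanish, so it is a cusp form.
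\end{proof}

\subsection{A finiteness result}
The coefficients $Z(T,h)$ are sums of classes $\sD_W$. In small codimension, one lattice suffices to separate the summands.

\begin{proposition}\label{prop:finite}
Suppose that $s>0$, $k<r$ and $n\geq2k+2$, and that $\Gamma$ comes from a spin level $K$. Then the classes $\sD_W$ span a finite-dimensional subspace of $\CH^k(\Gamma)^+$.
\end{proposition}
\begin{proof}
Choose an even lattice $L$ stable under $K$. Call a frame \emph{primitive} if it extends to a basis of the lattice. We claim that there is an integer $N$ such that, for every $p$, two primitive frames $x,y\in L_p^k$ with $T(x)=T(y)$ and $x\equiv y\bmod N$ are conjugate under $K_p$.

Suppose first that $p$ is odd, $L_p$ is unimodular and $K_p=\Spin(L_p)$. Witt's theorem over $\Z_p$ (see \cite{Kn}) gives an element of $\Or(L_p)$ sending $x$ to $y$. The lattice $L_p\cap x^\perp$ has a unimodular orthogonal summand of rank at least $n-2k\geq2$. Its isometries have all determinants and all unit spinor norms, so the element can be corrected to one that comes from $K_p$.

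For each of the finitely many other primes, consider the $p$-adic manifold of pairs of linearly independent frames with equal Gram matrices. The map $(g,x)\mapsto(x,gx)$ is a submersion into it. So the pairs $(x,gx)$, with $g\in K_p$ and $x$ primitive, form an open neighbourhood of the compact set of pairs $(x,x)$. The claim follows.

Let $x$ be a basis of $W\cap L$. By the claim and Lemma \ref{lem:orbits}, the orbit $\Gamma x$ consists of the primitive frames $y$ with $T(y)=T(x)$ that are congruent modulo $N$ to an element of $Kx$. Remove the condition of primitivity by M\"obius inversion, writing $y=y'A$ with $y'\in L^k$ and $A$ an integral matrix of positive determinant. The remaining conditions only involve $T(y')$ and $y'\bmod N$. After restriction to a subgroup of finite index independent of $W$, the class $\sD_W$ is therefore a linear combination of classes $Z(T',h)$ with $h\in(L/NL)^k$. These span a finite-dimensional space, by Theorem \ref{thm:A} for the lattice $NL$.
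\end{proof}

\section{The Chow group in signature $(20,4)$}\label{sec:presentation}

From now on $s=4$. The aim of this section is to show that, in signature $(20,4)$ and codimension $12$, the classes $\sD_W$ generate the Chow group and the relations of Lemma \ref{lem:relations} are the only ones.

\subsection{A Thom isomorphism}
\begin{lemma}\label{lem:euler}
If $V$ has signature $(r,4)$ with $r\geq8$, then $e\neq0$.
\end{lemma}
\begin{proof}
By the Hasse--Minkowski theorem, $V$ contains an orthogonal sum of two anisotropic spaces of signature $(1,2)$. This gives a map from a product of two compact hyperbolic surfaces to $\Gamma\backslash X$. The tautological bundle pulls back to the tangent bundle, whose Euler number is non-zero.
\end{proof}

We recall some facts from \cite{BS}. An arithmetic subgroup of a connected $\Q$-group $H$ has virtual cohomological dimension equal to the dimension of $H(\R)$ modulo a maximal compact subgroup, minus the $\Q$-rank of $H$. If $r\geq 7$, then $V$ has Witt index $4$ by Meyer's theorem, and there are natural isomorphisms
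\[
H^i(\Gamma,A)\simeq H_{4r-4-i}(\Gamma,\St_V\otimes A).
\]
The Steinberg module $\St_V$ is the only non-zero reduced homology group, in degree $3$, of the complex of flags of isotropic subspaces of $V$. It is free over the group of rational points of the unipotent radical of a minimal parabolic subgroup.

\begin{proposition}\label{prop:thom}
Let $V$ have signature $(r,4)$, and let $U\in\cP_j$ with $j\geq1$ and $r'=r-j\geq8$. For every $\Q[\Gamma_U]$-module $M$, the map
\[
\iota_U\colon H^i(\Gamma_U,M)\longrightarrow H^{i+4j}(\Gamma,\Ind M)
\]
is bijective for $0\leq i\leq r'-5$.
\end{proposition}
\begin{proof}
Put $d=4r'-4$. By duality and Shapiro's lemma, the two groups are
\[
H_{d-i}(\Gamma_U,\St_{U^\perp}\otimes M)\quad\text{and}\quad H_{d-i}(\Gamma_U,\St_V\otimes M).
\]
Let $\beta^i$ be the map between them induced by $\St_{U^\perp}\subset\St_V$. We first show that $\beta^i$ is bijective in the stated range.

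The relative chain complex of the two flag complexes is a finite right resolution of $\St_V/\St_{U^\perp}$ by permutation modules. They are spanned by the flags whose largest member $I$ is not contained in $U^\perp$. The projection $J$ of such an $I$ to $U^\perp$ is negative semi-definite. Let $b$ be the dimension of its radical and $a+b$ its dimension, so that $a\geq1$ and $a+b\leq4$. The stabilizer of $J$ in $\Or(U^\perp)$ contains the unipotent radical of the parabolic subgroup attached to the radical of $J$. Its reductive quotient has real form $\GL_b\times\Or(a)\times\Or(r'-b,4-a-b)$, and its $\Q$-rank is $4-a$. The stabilizer of the flag in $\Gamma_U$ preserves $J$, so its cohomological dimension is at most
\[
4r'-a(r'-b)-(4-a)=d-a(r'-b-1)\leq d-(r'-4).
\]
Dimension shifting gives $H_q(\Gamma_U,(\St_V/\St_{U^\perp})\otimes M)=0$ for $q>d-(r'-4)$. Hence $\beta^i$ is bijective for $i\leq r'-5$.

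Up to signs, both $\iota_U$ and $\beta$ are morphisms of $\delta$-functors out of the universal $\delta$-functor $H^*(\Gamma_U,-)$. Such a morphism is determined by the image of $1\in H^0(\Gamma_U,\Q)$, which lies in the one-dimensional space $H^{4j}(\Gamma,\Q[\Gamma/\Gamma_U])$. It is thus enough to prove that $\iota_U(1)\neq0$.

If $j=1$, restrict $\iota_U(1)$ to $\Gamma_U$ and take the coefficient of the trivial coset. The result is the Euler class of the normal bundle of $Y_U$, which is non-zero by Lemma \ref{lem:euler}. If $j>1$, choose $U_0\subset U$ of codimension one. Then $\iota_U(1)$ is the image under $\iota_{U_0}$ of a class of degree $4$, which is non-zero by the case $j=1$ for $U_0^\perp$. By induction, $\iota_{U_0}$ is injective in degree $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
We may assume that $\Gamma$ comes from a spin level. For $k\leq12$, Proposition \ref{prop:thom} with $i=0$ gives
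\begin{equation}\label{eq:basis}
H^{4k}(\Gamma,\cZ^k)=\bigoplus_{W\in\Gamma\backslash\cP_k}\Q\,\sD_W .
\end{equation}
For $k\leq11$, Proposition \ref{prop:finite} applies.
\end{proof}

\subsection{Divisors on a quadric in thirteen variables}
\begin{lemma}\label{lem:divisors}
Let $V$ have signature $(9,4)$. The divisor of any class in $H^4(\Gamma,\Q(C_V)^\times)$ has the form $\sum n_v\sD_v$, with $v$ running over positive vectors and $\sum n_v[Y_v]=0$.
\end{lemma}
\begin{proof}
Principal divisors have degree $0$. In view of Proposition \ref{prop:thom}, it suffices to show the following. If $D$ is a prime divisor with stabilizer $H\subset\Gamma$, and $D$ is not one of the $\Delta_v$, then
\[
H^4(\Gamma,\Q[\Gamma/H])=H_{28}(H,\St_V)
\]
vanishes. We may replace $H$ by a subgroup of finite index, and so assume that its Zariski closure $\mathbf H$ is connected. As $\SO(V)$ is transitive on $C_V$, we have $\mathbf H\neq\SO(V)$. There are three cases.

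Suppose that $H$ preserves an isotropic subspace of dimension $b\geq1$. Let $H_u$ be the intersection of $H$ with the unipotent radical of the corresponding parabolic subgroup. Since $\St_V$ is free over $H_u$, the homology group vanishes above the rational cohomological dimension of $H/H_u$. This quotient is discrete in $\GL_b(\R)\times\Or(9-b,4-b)$, so its dimension is at most $b(b+1)/2+(9-b)(4-b)\leq25$.

Suppose that $H$ preserves a non-trivial orthogonal decomposition, with summands of signatures $(a,a')$ and $(b,b')$. If $a',b'\geq1$, then $H$ has cohomological dimension at most $36-ab'-a'b\leq27$. Otherwise one summand is positive definite, and $H$ fixes a positive vector $v$. By Proposition \ref{prop:thom}, our group is then $\Q[\Gamma_v/H]^{\Gamma_v}$, which vanishes unless $H$ has finite index in $\Gamma_v$. In that event $D$ is stable under $\SO(v^\perp)$ by the Borel density theorem. The orbits of this group on $C_V$ are $\Delta_v$ and its complement, so $D=\Delta_v$, contrary to assumption.

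In the remaining case $V$ is irreducible under $\mathbf H$ over $\Q$. As $13$ is prime, either $\mathbf H$ is a torus, or it is semisimple and acts absolutely irreducibly. By Gabber's classification \cite[Theorem 1.6]{Ka}, an irreducible semisimple subalgebra of $\mathfrak{gl}_{13}$ is $\mathfrak{sl}_2$, $\mathfrak{so}_{13}$ or $\mathfrak{sl}_{13}$. Hence $\dim\mathbf H\leq6$, and the homology group vanishes.
\end{proof}

\subsection{Generators and relations}
\begin{proposition}\label{prop:presentation}
Let $V$ have signature $(20,4)$. Then $\CH^{12}(\Gamma)$ is the quotient of $\bigoplus_{W\in\Gamma\backslash\cP_{12}}\Q\,\sD_W$ by the relations of Lemma \ref{lem:relations}.
\end{proposition}
\begin{proof}
The generators are given by \eqref{eq:basis}. The module $\cZ^{12}$ is a direct summand of the module of all cycles of codimension $12$. So every relation is a sum of images of classes under the maps
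\begin{equation}\label{eq:Y}
H^{48}\bigl(\Gamma,\Ind_{\Gamma_Y}^\Gamma\Q(Y)^\times\bigr)\longrightarrow H^{48}(\Gamma,\cZ^{12}),
\end{equation}
obtained by taking divisors and projecting to $\cZ^{12}$. Here $Y$ is irreducible of codimension $11$, with stabilizer $\Gamma_Y$.

Fix $Y$. The map \eqref{eq:Y} factors through a direct sum of groups $H^{48}(\Gamma,\Q[\Gamma/H_W])$, where $\Delta_W\subset Y$ and $H_W=\Gamma_Y\cap\Gamma_W$. By Proposition \ref{prop:thom}, such a group vanishes unless $H_W$ has finite index in $\Gamma_W$. We may thus assume that this happens for some $W$. By Borel density, $Y$ is stable under $\SO(W^\perp)$.

Let $Y'$ be a geometric component of $Y$. It has dimension $11$, contains $\Delta_W$, and is stable under $\SO(W^\perp)$. It is contained neither in $\PP(W)$ nor in $\PP(W^\perp)$, so it has a point $[w+x]$ with $0\neq w\in W_{\bar\Q}$ and $0\neq x\in W^\perp_{\bar\Q}$. The orbit of this point is dense in $C_V\cap\PP(\bar\Q w\oplus W^\perp_{\bar\Q})$, which is irreducible of dimension $11$. This quadric is therefore equal to $Y'$.

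Suppose that the line $\bar\Q w$ is not rational. Then the linear spans of the components of $Y$ intersect in $W^\perp$, so $\Gamma_Y=\Gamma_W$. By Proposition \ref{prop:thom}, the source of \eqref{eq:Y} is the space of $\Gamma_W$-invariant functions on $Y$. Since $\SO(W^\perp)$ has a dense orbit on each component, these functions are locally constant, and \eqref{eq:Y} is zero.

If the line is rational, then $Y=\Delta_U$ with $U=W\cap w^\perp\in\cP_{11}$. By Proposition \ref{prop:thom} with $r'=9$ and $i=4$, the source of \eqref{eq:Y} is the image under $\iota_U$ of $H^4(\Gamma_U,\Q(\Delta_U)^\times)$. Lemma \ref{lem:divisors} for $U^\perp$ concludes the proof.
\end{proof}

\section{Comparison with definite theta series}\label{sec:definite}

We now prove Theorem \ref{thm:C}. In this section $V_1$ and $V_2$ have signatures $(9,4)$ and $(8,4)$, and $V'_1$ and $V'_2$ are positive definite spaces with the same finite adelic completions. Write $[\Or(V_i')]$ for the compact space $\Or(V'_i)\backslash\Or(V'_{i,f})$, equipped with its invariant probability measure.

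\subsection{Eisenstein series and homology classes}
Fix an isometry $V_{2,f}\simeq V'_{2,f}$. For a Schwartz function $\varphi$ on this space, put
\[
E(t,\varphi)=\int_{[\Or(V_2')]}\ \sum_{w\in V'_2,\ Q(w)=t}\varphi(g^{-1}w)\,dg .
\]

\begin{lemma}\label{lem:eisenstein}
If $\sum_j z(t_j,\varphi_j)=0$ in $H^4(\Gamma_2,\C)$ for some neat arithmetic subgroup $\Gamma_2$ of $\SO(V_2)$, then $\sum_jE(t_j,\varphi_j)=0$.
\end{lemma}
\begin{proof}
Choose an even lattice $M\subset V_2$ such that all $\varphi_j$ lie in $\C[M^\sharp/M]$, and shrink $\Gamma_2$ so that it acts trivially on $M^\sharp/M$. By Lemma \ref{lem:euler} there is $c\in H_4(\Gamma_2,\Q)$ with $\langle e,c\rangle=1$. Put $A(t,\varphi)=\langle z(t,\varphi),c\rangle$. The generating series of $A$ and of $E$ both belong to $M_6(\rho_M)$, by Theorem \ref{thm:KM} and by the modularity of definite theta series. They have the same constant term, so their difference is a cusp form.

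Choose a prime $\ell\equiv1\bmod 8\,|M^\sharp/M|$. Then $M_\ell$ is split unimodular, and has
\[
\delta=b+1+\ell^5+\ell^{10}\quad\text{neighbours,}\qquad\text{where } b=\ell+\ell^2+\dots+\ell^9 .
\]
Let $\cN$ be the corresponding Hecke operator on $\Or(M_\ell)$-invariant Schwartz functions. The neighbours correspond to the isotropic lines of $M/\ell M$. Counting the neighbours that contain a given vector gives Eichler's relation
\[
\cN1_{M_\ell}=1_{\ell^{-1}M_\ell}+\bigl(b+\ell^5\,1_{\ell\mid Q}\bigr)1_{M_\ell}+\ell^{10}\,1_{\ell M_\ell}
\]
on vectors with $Q\in\Z_\ell$. Consequently, replacing $A(t,\varphi)$ by $A(t,\cN\varphi)$ has the effect of applying $T(\ell^2)+b$ to the generating series, where $T(\ell^2)$ is the classical Hecke operator in weight $6$. This computation only uses that $A(t,\varphi)$ depends on the restriction of $\varphi$ to $Q=t$ and is compatible with rescaling by $\ell$. So it can be iterated, and it also applies to $E$.

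We have $E(t,\cN\varphi)=\delta E(t,\varphi)$. On cusp forms, the eigenvalues of $T(\ell^2)+b$ have absolute value at most $3\ell^5+b<\delta$. Choose a polynomial $P$ with $P(\delta^2)=1$ such that $P((T(\ell^2)+b)^2)$ annihilates $S_6(\rho_M)$. Then
\[
E(t,\varphi)=\bigl\langle z(t,P(\cN^2)\varphi),c\bigr\rangle\qquad\text{for all }\varphi\in\C[M^\sharp/M].
\]

It remains to see that $\sum_jz(t_j,\cN^{2i}\varphi_j)=0$ for every $i$. The group $\Or(M_\ell)$ has all determinants and all unit spinor norms, so $\cN^{2i}$ is a sum of translations by elements of $\Spin(V_{2,\ell})$. By strong approximation, each of them acts on the finitely many $\varphi_j$ like an element $\gamma\in\Spin(V_2)$. On a suitable finite cover, $\sum_j z(t_j,\gamma\varphi_j)$ is the translate by $\gamma$ of $\sum_j z(t_j,\varphi_j)=0$. Pullback to a finite cover is injective, and the lemma follows.
\end{proof}

\subsection{Relations in codimension one}
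\begin{proposition}\label{prop:codimone}
Let $K_1$ be a spin level for $V_1$, with associated group $\Gamma_1$. Suppose that $\sum_jn_j[Y_{v_j}]=0$ in $H^4(\Gamma_1,\Q)$, where $n_j\in\Q$ and $Q(v_j)>0$. Then
\[
\theta(g):=\sum_jn_j\,\#(V_1'\cap gK_1v_j)=0
\]
for every isometry $g\colon V_{1,f}\to V'_{1,f}$.
\end{proposition}
\begin{proof}
Put $t_j=Q(v_j)$. By Lemma \ref{lem:orbits} there is a $K_1$-invariant Schwartz function $\varphi_j$ whose restriction to the quadric $Q=t_j$ is the characteristic function of $K_1v_j$, and $z(t_j,\varphi_j)=[Y_{v_j}]$. In particular, $\theta$ is a locally constant, rational-valued and right $K_1$-invariant function on a space that we may identify with $[\Or(V_1')]$. We show that it is orthogonal to each of its summands.

Let $v$ be one of the $v_j$. Choose $v'\in V_1'$ with $Q(v')=Q(v)$, and an isometry $g_0$ with $g_0v=v'$. Put $V_2=v^\perp$ and $V_2'=(v')^\perp$, and identify their completions by $g_0$. The group $\Or(V_1')$ is transitive on the vectors of norm $Q(v)$. Unfolding therefore shows that $\int\theta(g)\,\#(V'_1\cap gK_1v)\,dg$ is a positive multiple of
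\[
\int_{[\Or(V_2')]}\theta(hg_0)\,dh=\sum_jn_j\sum_{a\in\Q}E\bigl(t_j-a^2Q(v),\varphi_{j,a}\bigr),
\]
with $\varphi_{j,a}$ as in \eqref{eq:pullback}. On the other hand, restricting the given relation to $Y_v$ and applying \eqref{eq:pullback} gives
\[
\sum_jn_j\sum_{a\in\Q}z\bigl(t_j-a^2Q(v),\varphi_{j,a}\bigr)=0 .
\]
By Lemma \ref{lem:eisenstein} the integral vanishes. Summing over $v$ gives $\int\theta^2=0$, so $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may take $K$ to be a product, since only its compactness and openness were used in Lemma \ref{lem:orbits} and Proposition \ref{prop:codimone}; the argument below applies verbatim to any $K$. By Proposition \ref{prop:presentation}, we must show that $\sum n_jr_{W_j}=0$ whenever $W_j=U\oplus\Q v_j$, with $U\in\cP_{11}$ and $v_j\in U^\perp$, and $\sum n_j[Y_{W_j}]=0$ in $H^4(\Gamma_U,\Q)$.

Fix a basis $y$ of $U$ and an element $g\in\Or(V_f)$. Put $V_1=U^\perp$ and $K_1=K\cap\Spin(V_{1,f})$, so that $\Gamma_1=\Gamma_U$. For each $y'\in(V')^{11}\cap gKy$, choose $g_{y'}\in gK$ with $g_{y'}y=y'$. It restricts to an isometry from $V_{1,f}$ to the completion of $(y')^\perp$. Sorting frames by their first eleven vectors gives
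\[
r_{W_j}(g)=\sum_{y'}\#\bigl((y')^\perp\cap g_{y'}K_1v_j\bigr).
\]
Now apply Proposition \ref{prop:codimone} to each $y'$.
\end{proof}

\section{Quadratic twists of the Borcherds--Freitag--Weissauer form}\label{sec:twists}

In this last section we show that the map of Theorem \ref{thm:C} has infinite rank. Put $K_0=\Or(L\otimes\hat\Z)$, so that $\Or(V')\backslash\Or(V_f)/K_0$ is the set of the $24$ Niemeier lattices. Let $f_{12}$ be the normalized cusp form of weight $12$ and level one. By \cite{BFW} and \cite{Ik} (see also \cite[Theorem E]{CL}), there is a Hecke eigenfunction $F$ on this set with standard $L$-function $\prod_{i=0}^{11}L(f_{12},s+i)$.

Let $\nu$ be the spinor norm. For a positive fundamental discriminant $d$ with quadratic character $\eta_d$, define
\[
F_d(g)=F(g)\,\eta_d(\nu(g)).
\]
This function generates an irreducible automorphic representation $\pi_d$ of $\Or(V')$ with trivial archimedean component. The group $K_0$ acts on $F_d$ through the character $\chi_d=\eta_d\circ\nu$. These characters are pairwise distinct, because $\nu$ maps $\Or(L_p)$ onto the classes of $\Z_p^\times$.

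\subsection{Non-vanishing of periods}
We need three results on the theta correspondence between the orthogonal group of a space of dimension $24$ and the groups $\Sp_{2j}$.
\begin{enumerate}
\item[(a)] Let $\sigma$ be an irreducible representation of the split $p$-adic group $\Or(24)$, and let $j(\sigma)$ be the least $j$ for which it has a non-zero lift. Then $j(\sigma)+j(\sigma\otimes\det)=24$, by \cite{SZ}.
\item[(b)] If $\sigma$ is a constituent of a principal series and $j(\sigma)<12$, then one of the twelve inducing characters is trivial, by \cite{Ku1}.
\item[(c)] Let $\pi$ be cuspidal, with vanishing global lifts to $\Sp_{2j}$ for $j<12$. If all its local lifts to $\Sp_{24}$ are non-zero and its standard $L$-function does not vanish at $s=1$, then its global lift to $\Sp_{24}$ is non-zero. This follows from the Rallis inner product formula, see \cite[\S11]{GQT} and \cite{Ya}.
\end{enumerate}

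For $x\in\Omega_T(\A_f)$ with $T>0$ of size $12$, choose $x'\in(V')^{12}$ with $T(x')=T$ and $g\in\Or(V_f)$ with $gx=x'$. The period
\[
P_d(x)=\int_{[\Or((x')^\perp)]}F_d(hg)\,dh
\]
does not depend on these choices. It satisfies $P_d(\kappa x)=\chi_d(\kappa)P_d(x)$ for $\kappa\in K_0$.

\begin{proposition}\label{prop:periods}
If $L(f_{12}\otimes\eta_d,6)\neq0$, then $P_d$ is not identically zero.
\end{proposition}
\begin{proof}
At a prime $p$, both $\pi_{d,p}$ and $\pi_{d,p}\otimes\det$ are constituents of a principal series. By Deligne's bound, the inducing characters have absolute values $|\cdot|^{i}$ with $i\in\frac12+\Z$, so none is trivial. By (a) and (b) we get $j(\pi_{d,p})=12$. In particular, the global lifts of $\pi_d$ to $\Sp_{2j}$ vanish for $j<12$. The trivial representation of the compact group $\Or(V'_\R)$ has a non-zero lift to every $\Sp_{2j}(\R)$.

Away from $d$ and $\infty$, the standard $L$-function of $\pi_d$ is $\prod_{i=0}^{11}L(f_{12}\otimes\eta_d,s+i)$. At $s=1$ this is the product of the values of $L(f_{12}\otimes\eta_d,s)$ at $1,2,\dots,12$. The values at $7,\dots,12$ are given by convergent Euler products. The values at $1,\dots,5$ are then non-zero by the functional equation, and the value at $6$ is non-zero by hypothesis. The omitted local factors have no zeros. By (c), the lift of $\pi_d$ to $\Sp_{24}$ is non-zero.

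A Fourier coefficient of this lift whose index has rank $j$ is an integral of periods of $\pi_d$ over $\Or((U')^\perp)$, where $U'\subset V'$ has dimension $j$. For $j<12$ these periods vanish, since otherwise the lift to $\Sp_{2j}$ would be non-zero. So some period with $j=12$ is non-zero on $\pi_d$. As $\pi_d$ is spanned by the translates of $F_d$, the proposition follows.
\end{proof}

\subsection{Independence of the functionals}
\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Let $K$ be the principal congruence subgroup of level $3$ in $\Spin(L\otimes\hat\Z)$. It is a spin level normalized by $K_0$, and the associated group $\Gamma$ is normal of finite index in $\SO(L)^+$. By Theorem \ref{thm:C}, the formula
\[
\lambda_d(\sD_W)=\int_{[\Or(V')]}F_d(g)\,r_W(g)\,dg
\]
defines a functional on $\CH^{12}(\Gamma)$. The function $F_d$ is right $K$-invariant. Unfolding gives $\lambda_d(\sD_W)=c_xP_d(x)$, where $x$ is a basis of $W$ and $c_x>0$ does not depend on $d$.

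Suppose that a finite sum $\sum a_d\lambda_d$ vanishes. Then $\sum a_dP_d$ vanishes on $\Omega_T(\Q)$ for every $T>0$. This set is non-empty by the Hasse--Minkowski theorem, so by Lemma \ref{lem:orbits} the sum vanishes on all of $\Omega_T(\A_f)$. The functions $P_d$ transform under distinct characters of $K_0$, and hence $a_dP_d=0$ for every $d$. By Proposition \ref{prop:periods}, the $\lambda_d$ with $L(f_{12}\otimes\eta_d,6)\neq0$ are linearly independent. The sign of the functional equation is $+1$ for all $d>0$, so there are infinitely many such $d$ by \cite[Theorem B]{FH}.

Finally, let $\gamma\in\SO(L)^+$. Its spinor norm is a unit at every prime, hence equal to $\pm1$, and $\eta_d$ is even. So $F_d(g\gamma)=F_d(g)$. Since also $r_{\gamma W}(g)=r_W(g\gamma)$, each $\lambda_d$ is invariant under $\SO(L)^+$. The functionals therefore remain independent on the space of invariants, which is $\CH^{12}(\SO(L)^+)$. This space injects into the Chow group of every subgroup of finite index.
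\end{proof}

\end{document}
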